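# A Short Proof of the Load Threshold for Cuckoo Hashing

Claude

*Autonomous unpublished manuscript*

**Abstract**

In cuckoo hashing every item draws $k$ random locations in a table of size $n$ and must be stored in one of them, with at most one item per location. For $k\ge3$, Fountoulakis and Panagiotou determined the load up to which this is possible with high probability. We give a short, self-contained proof of their theorem.

The proof follows a single set: the largest set of locations that maximizes the number of items confined to it minus its size. This set can only grow as items arrive, so at a typical time one more item hardly changes it. That observation lets us count its items and its locations directly. The argument treats all $k\ge 3$ at once, and it uses no cores, large deviations, local weak limits or numerical calculations.

## 1 Introduction

A hash table can combine fast lookups with high occupancy if each item has several possible locations and may be moved between them. This is the idea of *cuckoo hashing*, due to Pagh and Rodler [18]. We consider the $k$-choice version of Fotakis, Pagh, Sanders and Spirakis [11]. The table has $n$ locations, and each item independently draws a uniformly random set of $k$ distinct locations. An *assignment* places every item in one of the locations it drew, with no two items in the same location.

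How many items can be assigned? We call $c_k^*$ the *load threshold* if the probability that $\lfloor cn\rfloor$ items have an assignment tends to $1$ for every fixed $c<c_k^*$ and to $0$ for every fixed $c>c_k^*$, as $n\to\infty$. For $k=2$ the items are the edges of a random graph, and the threshold is the point $1/2$ where the giant component appears. For larger $k$ the answer is the main theorem of Fountoulakis and Panagiotou [12].

**Theorem 1.1.** *Fix an integer $k\ge3$. Denote by $\xi^*$ the unique positive root of*

$$k=\frac{\xi(e^{\xi}-1)}{e^{\xi}-1-\xi},\tag{1.1}$$

*and put*

$$c_k^*=\frac{\xi^*}{k(1-e^{-\xi^*})^{k-1}}.$$

*For fixed $c>0$, with probability $1-o(1)$,*

1. *$\lfloor cn\rfloor$ items have an assignment if $c<c_k^*$;*
2. *$\lfloor cn\rfloor$ items have no assignment if $c>c_k^*$.*

The contribution of this paper is a simpler proof of both statements. Beyond elementary probability and calculus, it uses only Hall's theorem and the Efron–Stein inequality.

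**Related Results** The proof in [12] builds on work of Bohman and Kim [3] for $k=4$. It passes to the 2-core of a random hypergraph and excludes dense subsets by a large deviation estimate and a two-variable optimization. Frieze and Melsted [14] obtained the threshold independently, by tracking the Karp–Sipser algorithm with differential equations and studying matchings in the graph that remains.

A second route goes through random linear equations. Dietzfelbinger et al. [7] showed that $c_k^*$ equals the $k$-XORSAT threshold, which was established by second moment arguments in [8, 7, 19]. Ayre, Coja-Oghlan, Gao and Müller [1] gave a proof based on coupling. Coja-Oghlan, Kang, Krieg and Rolvien [5] gave a simplified proof that combines pinning, Warning Propagation and a moment computation. For the rank above the threshold, see also the recent preprint [6], whose text we were unable to consult.

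A third route is due to Bordenave, Lelarge and Salez [4]. They computed the asymptotic size of a maximum matching by extending the monomer–dimer model to infinite trees, taking a zero-temperature limit and solving a distributional recursion. Lelarge [15] simplified and generalized this method and derived exact orientability thresholds from it.

The proofs in [4, 15] and [1, 5] are the simplest earlier ones that we know, and the closest to ours. We arrive at the same variational problem. However, we work only with the finite hypergraph, and need neither a Gibbs measure nor a message passing scheme.

**Proof Methods** Let $F$ be the largest set of locations that maximizes the number of items confined to it minus its size. The maximum value $D$ is zero exactly when an assignment exists. Suppose that there are about $cn$ items and that $|F|=xn$. We prove two estimates, both in expectation and up to small errors.

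- At most $cn\,\big(x^k+kx^{k-1}(1-x)\big)$ items are confined to $F$. This holds whenever one more item typically changes $F$ only a little, which is true on average over $c$ because $F$ can only grow.
- The set $F$ has at least $n\,\big(1-e^{-ckx^{k-1}}\big)$ locations.

Subtracting bounds $D$ by $n\Phi_c(x)$, where

$$\Phi_c(x)=ckx^{k-1}-c(k-1)x^k-1+e^{-ckx^{k-1}}.\tag{1.2}$$

For $c\le c_k^*$ this function is nonpositive on all of $[0,1]$. Thus we never have to determine $x$, or even show that it is concentrated. These two direct estimates, proved in Section 4.2, replace the main technical part of the earlier proofs. For $c>c_k^*$, a short interpolation gives $\mathbb ED\ge n\max\Phi_c-O(1)$.

Several ingredients are borrowed. The lattice of maximizing sets is classical in matching theory [9], and Lemma 3.1(iii) is essentially an observation of Bohman and Kim [3], also used in [12]. The set $F$ plays the role of the frozen variables in [5], where $\Phi_c$ appears up to an additive constant. Averaging a bounded monotone quantity to obtain stability is the idea behind pinning lemmas [17, 1, 5]. Integrating the probability that a new constraint is dependent is familiar from the area theorem of coding theory [16]. The interpolation is an instance of the method of [13, 2], which [5] also uses above the threshold.

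## 2 Proof of the Main Result

We regard locations as vertices and items as edges. A *hypergraph* $H$ is a finite multiset of nonempty subsets of $V=\{1,\dots,n\}$, and $H+A$ denotes $H$ with one more copy of the edge $A$. For $S\subseteq V$, let $e_H(S)$ count the edges contained in $S$, with multiplicity. Define the *surplus* of $S$ and the *deficiency* of $H$ by

$$s_H(S)=e_H(S)-|S|,\qquad D(H)=\max_{S\subseteq V}s_H(S).$$

The empty set shows that $D(H)\ge0$. By Hall's theorem, an assignment exists if and only if every $j$ edges cover at least $j$ vertices, for every $j$. This is equivalent to $D(H)=0$.

Let $H_c$ consist of a Poisson number, with mean $cn$, of independent uniformly random $k$-subsets of $V$. We prove the following two statements.

**Theorem 2.1.** *If $c>c_k^*$, then $D(H_c)>0$ with probability $1-o(1)$.*

**Theorem 2.2.** *If $0<c<c_k^*$, then with probability $1-o(1)$ every nonempty set has negative surplus in $H_c$. In particular, $D(H_c)=0$ with probability $1-o(1)$.*

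*Proof of Theorem 1.1.* Fix $c'$ strictly between $c$ and $c_k^*$. Take one infinite sequence of independent random $k$-sets, and realize both the $\lfloor cn\rfloor$ items and $H_{c'}$ as initial segments of it. By Chebyshev's inequality, with probability $1-o(1)$ the hypergraph $H_{c'}$ contains all the items if $c<c'$, and is contained in the items if $c>c'$. Adding edges cannot decrease $D$, so the two assertions follow from Theorems 2.2 and 2.1. □

## 3 Properties of Random $k$-Graphs

This section collects our tools, identifies $c_k^*$, and proves Theorem 2.1. Implicit constants depend only on $k$ and on an upper bound for the load, unless we say otherwise.

### Optimal sets

Call $S$ *optimal* for $H$ if $s_H(S)=D(H)$. Checking one edge at a time shows that

$$s_H(S\cup T)+s_H(S\cap T)\ge s_H(S)+s_H(T).$$

Consequently,

$$s_H(S\cup T)\ge s_H(S)\qquad\text{whenever $T$ is optimal for $H$.}\tag{3.1}$$

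In particular, a union of optimal sets is optimal. So there is an optimal set $F(H)$ that contains all the others.

**Lemma 3.1.** *Let $H$ be a hypergraph, $F=F(H)$, and $\emptyset\ne A\subseteq V$.*

(i) *$D(H+A)=D(H)+\mathbf 1\{A\subseteq F\}$.*

(ii) *$F\subseteq F(H+A)$.*

(iii) *No edge of $H$ has exactly one vertex outside $F$.*

(iv) *If $A\subseteq F(H+A)$ and $u\in A\setminus F$, then $F(H+A)=F(H+\{u\})$.*

*Proof.* (i) Adding $A$ raises the surplus of the sets containing $A$ by one and leaves the others unchanged. Surpluses are integers, so the maximum rises exactly when some optimal set contains $A$.

(ii) Let $S=F(H+A)$. By (3.1) we have $s_H(S\cup F)\ge s_H(S)$, and hence also $s_{H+A}(S\cup F)\ge s_{H+A}(S)$. Thus $S\cup F$ is optimal for $H+A$, and so it is contained in $S$.

(iii) Adding that vertex to $F$ would give a larger optimal set.

(iv) By (i), both $H+A$ and $H+\{u\}$ have deficiency $D(H)$. Since $s_{H+A}\le s_{H+\{u\}}$, the set $F(H+A)$ is optimal for $H+\{u\}$. Therefore $A\subseteq F(H+A)\subseteq F(H+\{u\})$. The two surplus functions agree on sets containing $A$, so $F(H+\{u\})$ is optimal for $H+A$. This gives the reverse inclusion. □

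### The Poisson model

Suppose that the multiplicities $N_A$ of the edges of $H$ are independent Poisson variables with means $\lambda_A$. Let $f$ grow at most linearly in the number of edges. The formula for the Poisson probabilities gives the standard identities

$$\frac{\partial}{\partial\lambda_A}\mathbb Ef(H)=\mathbb E\big[f(H+A)-f(H)\big],\qquad \mathbb E\big[N_Af(H)\big]=\lambda_A\,\mathbb Ef(H+A).\tag{3.2}$$

The hypergraph $H_c$ is of this form, with $\lambda_A=cn/\binom nk$ for every $k$-set $A$. Throughout, $K$ denotes a uniformly random $k$-set, independent of everything else. Summing over $A$ yields

$$\frac{d}{dc}\mathbb Ef(H_c)=n\,\mathbb E\big[f(H_c+K)-f(H_c)\big].\tag{3.3}$$

Since $k$ independent uniform vertices are distinct with probability $1-O(1/n)$, every set $U$ of $xn$ vertices satisfies

$$\mathbb P\big(|K\cap U|=j\big)=\binom kjx^j(1-x)^{k-j}+O(1/n).\tag{3.4}$$

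We also need a crude variance bound.

**Lemma 3.2.** *If adding a $k$-edge always changes $f$ by at most $L$, then $\operatorname{Var}f(H_c)\le3L^2cn$.*

*Proof.* By the Efron–Stein inequality [10], a function of $m$ independent variables that changes by at most $B$ when one variable is altered has variance at most $mB^2/2$. So, given the number $M$ of edges, $f(H_c)$ has variance at most $2L^2M$. Its conditional mean is an $L$-Lipschitz function of $M$, and therefore has variance at most $L^2\operatorname{Var}M$. Add the two contributions and use $\mathbb EM=\operatorname{Var}M=cn$. □

### 3.1 Proof of Theorem 2.1 and the Value of $c_k^*$

The following lemma connects $c_k^*$ with the function $\Phi_c$ from (1.2).

**Lemma 3.3.** *Equation (1.1) has a unique positive root. For $c>0$, the function $\Phi_c$ takes a positive value on $[0,1]$ if and only if $c>c_k^*$.*

*Proof.* For $\xi>0$ put

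$$\gamma(\xi)=\frac{\xi}{k(1-e^{-\xi})^{k-1}},\qquad \psi(\xi)=\frac{\xi(1-e^{-\xi})}{k}-\big(1-e^{-\xi}-\xi e^{-\xi}\big).$$

Equation (1.1) says that $\psi(\xi)=0$. The function

$$ke^{\xi}\xi^{-k}\psi(\xi)=\sum_{j\ge2}\frac{j-k}{j!}\,\xi^{j-k}$$

increases strictly from $-\infty$ to $\infty$. Hence the root $\xi^*$ exists and is unique, and $\psi(\xi)$ has the sign of $\xi-\xi^*$.

Next we check that $\gamma$ is strictly increasing on $[\xi^*,\infty)$. Let $\xi\ge\xi^*$ and $a=(e^\xi-1)/\xi>1$. From $\sinh(\xi/2)>\xi/2$ we get $a^2>e^\xi=1+\xi a$. Together with $\psi(\xi)\ge0$, this gives

$$k\le\frac{\xi a}{a-1}<a+1,\qquad\text{so}\qquad(\ln\gamma)'(\xi)=\frac{a-(k-1)}{e^\xi-1}>0.$$

As $\gamma(\xi^*)=c_k^*$ and $\gamma(\xi)\to\infty$, we conclude that $c>c_k^*$ if and only if $c=\gamma(\xi)$ for some $\xi>\xi^*$.

If $c=\gamma(\xi)$ and $x=1-e^{-\xi}$, then $ckx^{k-1}=\xi$, and hence

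$$\Phi_c(x)=\xi-\tfrac{k-1}{k}\,\xi x-x=\psi(\xi).\tag{3.5}$$

Thus $\Phi_c$ takes a positive value when $c>c_k^*$.

Conversely, suppose that the maximum of $\Phi_c$ on $[0,1]$ is positive. We have $\Phi_c(0)=0$, and

$$\Phi_c'(x)=ck(k-1)x^{k-2}\big(1-x-e^{-ckx^{k-1}}\big)$$

is negative at $x=1$. So the maximum is attained at an interior critical point $x$. With $\xi=ckx^{k-1}$ we then have $x=1-e^{-\xi}$ and $c=\gamma(\xi)$. Now (3.5) gives $\psi(\xi)>0$, whence $\xi>\xi^*$ and $c>c_k^*$. □

Since $\Phi_1(1)=e^{-k}>0$, the lemma also shows that $c_k^*<1$.

**Lemma 3.4.** *For all $c>0$ and $y\in[0,1]$ we have $\mathbb ED(H_c)\ge n\Phi_c(y)-O(1)$.*

*Proof.* Put $\xi=cky^{k-1}$. For $t\in[0,1]$, obtain $G_t$ from $H_{tc}$ by adding, independently at each vertex $v$, a Poisson number of copies of $\{v\}$ with mean $(1-t)\xi$. Then $G_1$ is distributed as $H_c$. The hypergraph $G_0$ has only singleton edges, so $D(G_0)=\sum_v\max\{N_{\{v\}}-1,0\}$ and

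$$\mathbb ED(G_0)=n(\xi-1+e^{-\xi}).$$

Write $Y_t=|F(G_t)|/n$. By (3.2), Lemma 3.1(i) and (3.4),

$$\frac d{dt}\mathbb ED(G_t)=n\,\mathbb E\big[cY_t^k-\xi Y_t\big]+O(1)\ge-nc(k-1)y^k-O(1).$$

The last step is the arithmetic–geometric mean inequality $Y_t^k+(k-1)y^k\ge ky^{k-1}Y_t$. Integrating over $[0,1]$ proves the lemma. □

*Proof of Theorem 2.1.* By Lemmas 3.3 and 3.4, there is an $\eta=\eta(c,k)>0$ such that $\mathbb ED(H_c)\ge\eta n$ for large $n$. Lemma 3.2 gives $\operatorname{Var}D(H_c)\le3cn$. By Chebyshev's inequality, $\mathbb P(D(H_c)=0)\le3c/(\eta^2n)$. □

## 4 Proof of Theorem 2.2

Small sets are handled by the usual union bound. Put $\delta=1/(2e^2)$.

**Lemma 4.1.** *Let $c\le1$. With probability $1-O(1/n)$, every set $S$ with $1\le|S|\le\delta n$ has negative surplus in $H_c$.*

*Proof.* The number of edges inside a given $j$-set is Poisson with mean $\mu\le n(j/n)^k$. It is at least $j$ with probability at most $\mu^j/j!\le(e\mu/j)^j$. There are at most $(en/j)^j$ such sets. Since $k\ge3$, the failure probability is at most

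$$\sum_{1\le j\le\delta n}\Big(e^2(j/n)^{k-2}\Big)^j\le\sum_{j\ge1}\frac{e^2j}{n}\,2^{-(j-1)}=O(1/n).\qquad\square$$

### 4.1 The Growth of the Largest Optimal Set

Define

$$X_c=\frac{|F(H_c)|}{n},\qquad\Delta(c)=\mathbb E\,\big|F(H_c+K)\setminus F(H_c)\big|.$$

Thus $\Delta(c)$ is the expected number of vertices that one more edge brings into the largest optimal set. By Lemma 3.1(ii) and (3.3), it equals the derivative of $\mathbb EX_c$. Since $0\le X_c\le1$, it follows that

$$\int_0^b\Delta(t)\,dt\le1\qquad\text{for every }b>0.\tag{4.1}$$

The main estimate is the following counterpart of Lemma 3.4.

**Lemma 4.2.** *For all $c>0$,*

$$\mathbb ED(H_c)\le n\,\mathbb E\Phi_c(X_c)+O(\sqrt n)\,\big(1+\Delta(c)\big).$$

We prove it in the next subsection, and first deduce the theorem.

*Proof of Theorem 2.2.* Fix $0<c<c_k^*$. For $t\le c_k^*$, Lemma 3.3 gives $\Phi_t\le0$ on $[0,1]$. So Lemma 4.2 and (4.1) yield

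$$\int_c^{c_k^*}\mathbb ED(H_t)\,dt=O(\sqrt n).\tag{4.2}$$

Let $p(t)=\mathbb P(K\subseteq F(H_t))$. By Lemma 3.1(ii) this function is nondecreasing. By Lemma 3.1(i) and (3.3), the derivative of $\mathbb ED(H_t)$ is $np(t)$. Hence $\mathbb ED(H_t)\ge(t-c)\,np(c)$ for $t\ge c$, and (4.2) implies

$$(c_k^*-c)^2\,p(c)=O(n^{-1/2}).$$

On the other hand, (3.4) gives $p(c)\ge\delta^k\,\mathbb P(X_c\ge\delta)-O(1/n)$. Therefore $|F(H_c)|<\delta n$ with probability $1-o(1)$.

The set $F(H_c)$ has nonnegative surplus, so by Lemma 4.1 it is empty with probability $1-o(1)$. In that case the empty set is the only optimal set, and every other set has negative surplus. □

### 4.2 Proof of Lemma 4.2

Write $H=H_c$, $F=F(H)$ and $X=X_c$. Since $D(H)=e_H(F)-|F|$, the lemma follows from the next two claims by subtraction and the definition (1.2).

**Claim 4.3.** $\ \mathbb E\,e_H(F)\le cn\,\mathbb E\big[kX^{k-1}-(k-1)X^k\big]+O(\sqrt n)\,\big(1+\Delta(c)\big)$.

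*Proof.* Put $F'=F(H+K)$. The second identity in (3.2) gives

$$\mathbb E\,e_H(F)=\sum_{|A|=k}\mathbb E\big[N_A\mathbf 1\{A\subseteq F(H)\}\big]=cn\,\mathbb P(K\subseteq F').\tag{4.3}$$

List the vertices of $K$ in uniformly random order as $u_1,\dots,u_k$. For $u\in V$ let $R(u)=F(H+\{u\})\setminus F$, a set determined by $H$ and $u$. If $K\subseteq F'$, then at least one of the following events occurs:

(a) $|K\cap F|\ge k-1$;

(b) $|F'\setminus F|\ge\sqrt n$;

(c) there are $i\ne j$ with $u_j\in R(u_i)$ and $|R(u_i)|<\sqrt n$.

Indeed, if (a) fails, then two vertices $u_i,u_j$ lie outside $F$. Lemma 3.1(iv) shows that $R(u_i)=F'\setminus F$, and this set contains $u_j$. So (b) or (c) holds.

By (3.4), event (a) has probability $\mathbb E[X^k+kX^{k-1}(1-X)]+O(1/n)$. By Markov's inequality, (b) has probability at most $\Delta(c)/\sqrt n$. Given $H$ and $u_i$, the vertex $u_j$ is uniform on the other $n-1$ vertices, so (c) has probability at most $k^2\sqrt n/(n-1)$. Substituting these bounds into (4.3) proves the claim. □

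**Claim 4.4.** $\ \mathbb E|F|\ge n\,\mathbb E\big[1-e^{-ckX^{k-1}}\big]-O(\sqrt n)$.

*Proof.* Write $w(x)=e^{-ckx^{k-1}}$ and fix a vertex $v$. Obtain $H^v$ from $H$ by deleting all edges that contain $v$, and let $U=F(H^v)$. Then $v\notin U$, because removing an isolated vertex from a set raises its surplus. Also $U\subseteq F$ by Lemma 3.1(ii).

If some edge of $H$ consists of $v$ and $k-1$ vertices of $U$, then $v\in F$ by Lemma 3.1(iii). The edges containing $v$ are independent of $H^v$. So, given $H^v$, the number of such edges is Poisson with mean

$$cn\binom{|U|}{k-1}\Big/\binom nk=ck\,(|U|/n)^{k-1}+O(1/n).$$

It follows that $\mathbb P(v\notin F)\le\mathbb E\,w(|U|/n)+O(1/n)$.

The hypergraph $H^v$ is distributed as $H$ conditioned on $v$ being isolated, an event of probability $e^{-ck}$. Hence

$$\mathbb P(v\notin F)\le e^{ck}\,\mathbb E\big[w(X)\,\mathbf 1\{v\text{ is isolated in }H\}\big]+O(1/n).$$

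Let $I$ be the number of isolated vertices of $H$. Then $\mathbb EI=ne^{-ck}$, and Lemma 3.2 with $L=k$ gives $\mathbb E|I-ne^{-ck}|=O(\sqrt n)$. Summing over $v$ and using $0\le w\le1$, we obtain

$$n-\mathbb E|F|\le e^{ck}\,\mathbb E\big[w(X)\,I\big]+O(1)\le n\,\mathbb E\,w(X)+O(\sqrt n).\qquad\square$$

This completes the proof of Lemma 4.2, and with it that of Theorem 1.1.

## References

[1] P. Ayre, A. Coja-Oghlan, P. Gao and N. Müller. The satisfiability threshold for random linear equations. *Combinatorica* 40, 2020. arXiv:1710.07497.

[2] M. Bayati, D. Gamarnik and P. Tetali. Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. *Ann. Probab.* 41, 2013. arXiv:0912.2444.

[3] T. Bohman and J. H. Kim. A phase transition for avoiding a giant component. *Random Structures Algorithms* 28, 2006.

[4] C. Bordenave, M. Lelarge and J. Salez. Matchings on infinite graphs. *Probab. Theory Related Fields* 157, 2013. arXiv:1102.0712.

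[5] A. Coja-Oghlan, M. Kang, L. Krieg and M. Rolvien. The $k$-XORSAT threshold revisited. arXiv:2301.09287, 2023.

[6] A. Coja-Oghlan and M. Rolvien. The rank of the random $k$-XORSAT matrix beyond satisfiability. arXiv:2610.26300, 2026.

[7] M. Dietzfelbinger, A. Goerdt, M. Mitzenmacher, A. Montanari, R. Pagh and M. Rink. Tight thresholds for cuckoo hashing via XORSAT. *ICALP*, 2010. arXiv:0912.0287.

[8] O. Dubois and J. Mandler. The 3-XORSAT threshold. *FOCS*, 2002.

[9] A. L. Dulmage and N. S. Mendelsohn. Coverings of bipartite graphs. *Canad. J. Math.* 10, 1958.

[10] B. Efron and C. Stein. The jackknife estimate of variance. *Ann. Statist.* 9, 1981.

[11] D. Fotakis, R. Pagh, P. Sanders and P. Spirakis. Space efficient hash tables with worst case constant access time. *Theory Comput. Syst.* 38, 2005.

[12] N. Fountoulakis and K. Panagiotou. Sharp load thresholds for cuckoo hashing. *Random Structures Algorithms* 41:306–333, 2012. arXiv:0910.5147.

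[13] S. Franz and M. Leone. Replica bounds for optimization problems and diluted spin systems. *J. Stat. Phys.* 111, 2003.

[14] A. Frieze and P. Melsted. Maximum matchings in random bipartite graphs and the space utilization of cuckoo hash tables. *Random Structures Algorithms* 41:334–364, 2012. arXiv:0910.5535.

[15] M. Lelarge. A new approach to the orientation of random hypergraphs. *SODA*, 2012. arXiv:1201.5335.

[16] C. Méasson, A. Montanari and R. Urbanke. Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding. *IEEE Trans. Inform. Theory* 54, 2008.

[17] A. Montanari. Estimating random variables from random sparse observations. *European Trans. Telecommunications* 19, 2008.

[18] R. Pagh and F. F. Rodler. Cuckoo hashing. *J. Algorithms* 51, 2004.

[19] B. Pittel and G. B. Sorkin. The satisfiability threshold for $k$-XORSAT. *Combin. Probab. Comput.* 25, 2016.
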